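\documentclass[a4paper,11pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{algo}{Algorithm}
\setlist[enumerate]{label=\upshape(\alph*),leftmargin=*}
\setlist[itemize]{leftmargin=*}
\newcommand\Oh{\mathcal{O}}

\begin{document}

\title{Near-linear-time recognition of Burling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burling graphs are the induced subgraphs of the triangle-free graphs of large chromatic number constructed by Burling.
Rzążewski and Walczak proved that they can be recognized in polynomial time.
We give a deterministic algorithm that recognizes Burling graphs with $n$ vertices and $m$ edges in time $\Oh(n+m\log^3n\,(\log\log n)^2)$, which is optimal up to a polylogarithmic factor.
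The algorithm returns a strict frame representation, and it allows the directions of any set of edges to be prescribed.
\end{abstract}

\maketitle

\section{Introduction}

Burling~\cite{Bur65} constructed triangle-free intersection graphs of boxes in $\mathbb{R}^3$ with arbitrarily large chromatic number.
Their induced subgraphs are called \emph{Burling graphs}.
Pawlik et~al.\ \cite{PKK13,PKK14} represented them by segments and by rectangular frames in the plane, thereby refuting a conjecture of Scott on induced subdivisions.
More recently, Abrishami et~al.~\cite{ABD26} proved that every proper hereditary subclass of Burling graphs has bounded chromatic number.

Pournajafi and Trotignon characterized Burling graphs by strict frame representations~\cite{PT23} and asked how hard they are to recognize~\cite{PT24}.
Rzążewski and Walczak~\cite{RW} found a polynomial-time algorithm.
It is a dynamic program over $\Oh(n^2)$ subproblems, each solved in polynomial time, and its exponent is not specified.
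We know of no later improvement.
We show that near-linear time suffices, even for a more general problem.
In a strict frame representation, we direct an edge from $x$ to $y$ when the left side of the frame of $x$ lies inside the frame of $y$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph with $n$ vertices and $m$ edges, finds a strict frame representation of it or reports that it is not a Burling graph, in time
\[\Oh\bigl(n+m\log^3n\,(\log\log n)^2\bigr).\]
The same bound holds for finding a representation in which some edges have prescribed directions, or reporting that there is none.
\end{theorem}

The model of computation is the word RAM.
We do not achieve linear time, which remains open.

Like the algorithm in~\cite{RW}, ours splits the graph along neighborhoods of vertices.
Such star cutsets were found in Burling graphs by Chalopin et~al.~\cite{CELO16} and studied further in~\cite{PT24}.
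The dynamic program in~\cite{RW} works from the outermost frame inwards and tries all candidates for that frame, at the start and again in the recursion.
We avoid these trials.
Once cuts of size at most two are removed, knowing the directions of just two edges lets us compute a single decomposition that is compatible with an unknown representation.
The computation starts anywhere and moves both inwards and outwards.
Which frames are outermost is decided afterwards, using four bits per part of the decomposition.

Several ingredients are borrowed.
The nesting condition in Lemma~\ref{lem:glue} comes from~\cite{RW}.
Distributing the parts at a separator between two sides is the idea behind Tutte's recognition of graphic matroids~\cite{Tut60} and the work of Monma and Wei on path graphs~\cite{MW86}.
Replacing the sides of small cuts by bounded gadgets is a form of graph reduction~\cite{ACPS93}.
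We use the dynamic data structures of \cite{AHLT05,HLT01,HNRS25} as black boxes.

Section~\ref{sec:prelims} collects the properties of Burling sets that we need.
Section~\ref{sec:cuts} reduces the problem to $3$-connected instances.
We describe their decomposition in Section~\ref{sec:decomp}, compute it efficiently in Section~\ref{sec:impl}, and use it for recognition in Section~\ref{sec:recog}.
Section~\ref{sec:frames} constructs the frames, and Section~\ref{sec:concl} discusses the remaining gap.

\section{Frames and Burling sets}\label{sec:prelims}

A \emph{frame} is the boundary of a rectangle $[\ell,r]\times[b,t]$.
A \emph{strict frame representation} assigns frames to the vertices so that:
\begin{itemize}
\item no corner of a frame lies on another frame, and two frames intersect exactly when their vertices are adjacent;
\item the ends of each edge can be named $x,y$ so that $\ell_y<\ell_x<r_y<r_x$ and $b_y<b_x<t_x<t_y$;
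\item for no such $x,y$ is there a vertex $v$ with $\ell_x<\ell_v<r_y$ and $b_x<b_v<t_v<t_x$.
\end{itemize}

A \emph{structure} on a graph consists of an acyclic orientation $\to$ and a rooted forest on the vertex set such that the out-neighbors of each vertex $x$, if there are any, form a downward path of the forest starting at a sibling of $x$.
We call it the \emph{path of $x$}.
Vertices without a parent are \emph{top} vertices and count as siblings.
We write $x\prec y$, and say that $x$ is \emph{inside} $y$ or that $y$ is an \emph{ancestor} of $x$, if $x$ is a proper descendant of $y$.
Two such vertices are \emph{nested}.
Equivalently, an acyclic orientation and a forest form a structure when
\begin{enumerate}[label=(S\arabic*)]
\item the out-neighbors of each vertex are pairwise nested, and adjacent vertices are not nested;
\item $x\to y$ and $x\prec v$ imply $y\prec v$;
\item $x\to y\prec v$ implies $x\to v$ or $x\prec v$.
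\end{enumerate}
Thus a structure is a Burling set in the sense of~\cite{PT23}, with the order $\prec$ stored as a forest.
A structure restricts to every induced subgraph.
A structure on an oriented graph must use the given orientation.

\begin{theorem}[{\cite[Theorems 5.7 and 6.6, Lemma 6.4]{PT23}}]\label{thm:PT}
A graph is a Burling graph if and only if it has a strict frame representation, and if and only if it has a structure.
Every strict frame representation yields a structure with the same directions of edges.
\end{theorem}

A \emph{root} is a top vertex with no out-neighbor.
A \emph{probe} is a top vertex with no in-neighbor and nothing inside it.
Versions of most of the following facts appear in \cite{CELO16,PT24,RW}.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph with a structure.
\begin{enumerate}
\item $G$ is triangle-free.
\item On a path that starts inside $y$, the first vertex not inside $y$ is an in-neighbor of $y$.
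\item If $G$ is connected, the top vertices induce a tree directed towards the unique root.
\item If $G$ is $2$-connected with root $r$, the neighbors of $r$ are probes, and all vertices outside $N[r]$ are inside $r$.
\item If distinct vertices $x,x'$ have a common out-neighbor, then $x\to y$ and $x'\to y$ for each of their common neighbors $y$.
\item If $G$ is $2$-connected with root $r$, and $B$ is a block of $G-r$ with root $\rho$, then every vertex of $B$ with a neighbor outside $B$ is in $N[\rho]$.
\item If $C$ is a component of $G-N[z]$ and $z\prec\alpha\prec\beta$, where $\alpha\notin C$ and $\beta\in C$, then every vertex of $N(C)$ is an in-neighbor of both $\alpha$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
An acyclic triangle violates (S1), which gives (a).
Part (b) follows from (S2) and (S3).

The top vertices induce a forest directed towards the roots, since each of them other than a root has exactly one top out-neighbor.
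Assign each vertex to the top vertex that equals or contains it.
An arc joins vertices assigned to the same top vertex, unless it goes from a top vertex to a vertex assigned to its top out-neighbor.
This gives (c).
It also shows that a top vertex other than the root is a cut vertex unless it is a probe.
In-neighbors of a top vertex are top by (S2), so (d) follows.
By (d), sources and sinks alternate on a $4$-cycle, which gives (e).

In (f), a counterexample $b$ is inside $\rho$ by (d).
There is a path from $b$ to $r$ whose interior is empty or lies in a component of $G-r-B$.
Such a component has no neighbor in $B-b$, so the path contradicts (b).

In (g), $\alpha$ has no neighbor in $C$, so no vertex of $C$ is inside $\alpha$ by (b).
For $q\in N(C)$, applying (b) to a path $zqc$ with $c\in C$ gives $q\to\alpha$.
Then (S2) rules out $z\to q$.
\end{proof}

A \emph{star decomposition} of an oriented graph $G$ at a vertex $z$ is a family of $2$-connected induced subgraphs $G_i\ni z$, called \emph{members}, with union $G$ and such that
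\begin{itemize}
\item every vertex other than $z$ that lies in two members (a \emph{shared} vertex) is an in-neighbor of $z$;
\item $G_i-N[z]$ has a distinguished component $D_i$, the \emph{body} of $G_i$, that contains all neighbors in $G_i-z$ of the shared vertices of $G_i$.
\end{itemize}
Let $N_i=N(z)\cap V(G_i)$.
Two members \emph{conflict} unless their sets $N_i$ are disjoint, or they can be named $G_i,G_j$ so that $N_j\subseteq N_i$ and all vertices of $N_j$ have the same neighbors in $G_i$.
A structure on $G_i$ is \emph{lower} if its root is $z$, and \emph{upper} if its root is in $D_i$.

\begin{lemma}\label{lem:glue}
Suppose that each member of a star decomposition of $G$ is given a lower or an upper structure.
Consider the conditions:
\begin{enumerate}[label=\upshape(\arabic*)]
\item no two lower members conflict;
\item the upper members can be ordered as $G_1,\ldots,G_k$ so that for $i<k$, the root of $G_i$ is adjacent to all of $N_{i+1}$.
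\end{enumerate}
If the given structures are restrictions of one structure on $G$, then the conditions hold, and the root of $G$ is the root of $G_k$, or $z$ if $k=0$.
Conversely, if the conditions hold, then $G$ has a structure with this root.
\end{lemma}

\begin{proof}
If all vertices of $N(D_i)$ are shared, then $N_i=N(D_i)$ and $V(G_i)=D_i\cup N_i\cup\{z\}$, because $G_i-z$ is connected.

Suppose that the structures come from $G$.
The roots of the upper members are ancestors of $z$.
Ordering them from the innermost one, we obtain (2) from Lemma~\ref{lem:basic}(g).
Now let $G_i,G_j$ be lower and $q\in N_i\cap N_j$.
Then $q$ has out-neighbors $x\in D_i$ and $y\in D_j$, say with $y\prec x$.
By Lemma~\ref{lem:basic}(b), $D_j$ is inside $x$, and $x$ is adjacent to all of $N(D_j)$.
Hence $N_j=N(D_j)\subseteq N_i$.
If $x'\in D_i$ has a neighbor in $N_j$, then it is nested with some $y'\in D_j$.
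The relation $x'\prec y'$ would put all of $D_i$, including $x$, inside $y'$.
So $y'\prec x'$, and $x'$ is adjacent to all of $N_j$ as before.
This proves (1).

For the converse, first merge the lower members.
By (1), they can be ordered so that whenever $N_j$ meets an earlier $N_i$, it is a subset of $N_i$ with equal neighborhoods in $G_i$.
When $G_j$ is added, all vertices of $N_j$ therefore have the same current path, possibly just $z$.
Attach the children of $z$ in $G_j$ to the last vertex of that path.

Next, merge the upper members.
Their bodies have no vertex inside $z$, so the paths of their shared vertices end at $z$.
Suppose that $G_1,\ldots,G_i$ have been merged.
The vertices of $N_{i+1}$ are probes of the result, with paths running from its root to $z$.
In $G_{i+1}$, the vertex $z$ is a sink with nothing inside it.
In the forest of $G_{i+1}$, replace $z$ by the merged forest with $N_{i+1}$ deleted.

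Finally, if $k\geq1$, attach the children of $z$ in the merged lower structure to $z$ in the merged upper one.
Neighbors of $z$ occurring only in lower members become siblings of $z$.
In every step the paths concatenate.
No directed cycle arises among siblings, and in any such forest every directed cycle would consist of siblings.
\end{proof}

We store the last out-neighbor of each vertex, and we let siblings point to their parent through a common auxiliary record, contracted at the very end.
A group of siblings can then be moved in constant time, and the construction above takes time $\Oh(\sum_i|N_i|)$.

\section{Small cuts}\label{sec:cuts}

Let $G$ be a $2$-connected oriented graph with two vertices $a,b$, called \emph{terminals}.
A \emph{side} $X$ is the subgraph induced by $a$, $b$, and a union $X^\circ$ of components of $G-\{a,b\}$.
The \emph{other side} is $Y=G-X^\circ$.
An arc between the terminals belongs to both sides.

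The table below defines six \emph{types} of structures on a side.
Types 3--6 also have mirror images with $a$ and $b$ exchanged, which we include without further mention.
The oriented graph $A_\tau$ will stand in for a side of type $\tau$, and $B_\tau$ for the other side.
One vertex of $B_\tau$ is \emph{crowned}, meaning that it is required to be the root; an inner crowned vertex is drawn as $\star$.

\begin{center}\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{c|l|l|l}
$\tau$ & condition & $A_\tau$ & $B_\tau$\\\hline
1 & $a,b$ probes with equal neighborhoods & $a\to\circ\gets b$ & $B_2\cup A_2$\\
2 & $a,b$ probes & $a\to\circ\to\circ\gets b$ & $a\to\star\gets b$\\
3 & $a$ a probe, $b$ the root, non-adjacent & $a\to\circ\to b$ & $a\to\star\gets\circ\to\circ\gets b$\\
4 & $a$ the root, $b$ its child and a sink & $a\gets\circ\to\circ\to b$ & $A_5$ with $a$ crowned\\
5 & $a$ the root, $b$ its child & $a\gets\circ\to\circ\gets b$ & $A_4$ with $a$ crowned\\
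6 & $a$ the root, $b$ a probe, adjacent & $A_5$ plus $b\to a$ & $b\to a$ with $a$ crowned
\end{tabular}
\end{center}

By inspection, $A_\tau$ has a structure of type $\tau$, and $A_\tau\cup B_\tau$ has a structure rooted at the crown.

\begin{lemma}\label{lem:replace}
Let $X$ be a side of $G$ with $X^\circ\neq\emptyset$, and suppose that the other side $Y$ is connected.
\begin{enumerate}
\item If $G$ has a structure with root $r\in V(Y)$, then no terminal is inside a vertex of $X^\circ$.
Moreover, for some $\tau$, the restriction to $X$ has type $\tau$ and $A_\tau\cup Y$ has a structure with root $r$.
\item A structure of type $\tau$ on $X$ and a structure on $A_\tau\cup Y$ with root $r\in V(Y)$ yield a structure on $G$ with root $r$, in time linear in the size of $X$.
\item $X$ has a structure of type $\tau$ if and only if $X\cup B_\tau$ has a structure rooted at the crown, and the latter restricts to the former.
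Here $\tau=6$ exactly when the terminals are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a structure on $G$ with root in $Y$.
If $a\prec x\in X^\circ$, then by Lemma~\ref{lem:basic}(b), $Y^\circ$ is inside $x$, and $b\prec x$ or $b\to x$.
This leaves no root in $Y$.
So no terminal is inside a vertex of $X^\circ$.

Each terminal lies in a single block of $X$.
By Lemma~\ref{lem:basic}(d), it is a source or a sink of $X$ unless it is inside the other terminal.
If the terminals are not nested, both are top in $X$, so each is a probe or the root of $X$, and the type is 2, 3, or 6.
If $b\prec a$, then $a$ has an in-neighbor in $X$, so it is the root, and the type is 5.
In this case we use type 4 when it applies.

Call $X$ \emph{closed} if everything inside a vertex of $X^\circ$ is in $X^\circ$.
We claim that a closed side $X$ can be replaced by any side $X'$ with a structure of the type just chosen.
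Delete $X^\circ$, insert the vertices of $X'^\circ$ with their parents from $X'$, and put those without a parent in the group of siblings that contained the root of $X$.
We check that the paths still fit.
Vertices of $X^\circ$ have no out-neighbors outside $X$, so the top vertices of $X$, apart from terminals that are probes, are siblings in $G$.
This settles types 2 and 3.
In types 4--6, the children of $a$ in $X$ are its children in $G$.
Indeed, each has a path to $a$ with interior in $X^\circ$, so an intermediate ancestor in $Y^\circ$ would contradict Lemma~\ref{lem:basic}(b).
Acyclicity is preserved because the type determines whether there is a directed path between the terminals, and in which direction.

Suppose that $X$ is not closed.
Then some component $Y_1$ of $Y^\circ$ is inside a vertex $x$ of some component $X_1$ of $X^\circ$.
Thus $a,b\to x$, and $X$ has type 2.
Any neighbor $x'\in X_1$ of a terminal is nested with an out-neighbor of that terminal in $Y_1$.
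It cannot be the inner one of the two, since then all of $X_1$ would be.
So $Y_1$ is inside $x'$, and $a,b\to x'$.
Hence $a$ and $b$ have the same neighbors in $X_1$.

To prove (a), if $X$ has type 1, delete all of $X^\circ$ except one common neighbor of the terminals.
If it has type 2 but not type 1, keep only one component in which the terminals have different neighbors.
In this and all remaining cases the side is closed, and we replace it by $A_\tau$.

For (b) with $\tau=1$, replace the inner vertex of $A_1$ by the forest of $X^\circ$, and attach its children to the last out-neighbor of $a$ in $X$.
For $\tau\geq2$, the terminals have no common out-neighbor in $A_\tau$, so this side is closed.
As no terminal is inside an inner vertex, its orientation forces type $\tau$.
Replace it by $X$.

One direction of (c) follows from (b).
The other is immediate from Lemma~\ref{lem:basic}(d) and the classification above when $\tau\in\{2,5,6\}$.
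For $\tau\in\{3,4\}$, we must show that $b$ has no out-neighbor $x\in X^\circ$.
The graph $B_\tau$ ends with $q\to t\gets b$, where $q$ is a probe, and $x$ would be nested with $t$.
But $t\prec x$ would give $q\to x$, and $x\prec t$ contradicts Lemma~\ref{lem:basic}(b) for a path from $x$ to $a$ in $X-b$.
For $\tau=1$, a component of $X^\circ$ in which the terminals have different neighbors would give a closed side, as does $A_2$.
This is impossible, since $a$ has nested out-neighbors in the two.
\end{proof}

An \emph{instance} is a $2$-connected graph $\Sigma$ with a list of \emph{gadgets} on each edge.
A gadget is a single arc or one of the graphs above, with the ends of the edge as terminals and with at most one vertex crowned.
Either all gadgets of an edge have adjacent terminals, and the edge is \emph{solid}, or none has, and it is \emph{dashed}.
A \emph{solution} chooses one gadget per edge, exactly one of them crowned, and a structure on their union rooted at the crown.
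The lists are \emph{standard} if
\begin{itemize}
\item each dashed edge offers gadgets among $A_1,\ldots,A_5,B_2,\ldots,B_5$, but not both $A_1$ and $A_2$;
\item on each solid edge, the crowned gadgets are copies of $B_6$, and the others are all single arcs or all copies of $A_6$.
\end{itemize}
Sections \ref{sec:decomp}--\ref{sec:recog} prove the following.

\begin{theorem}\label{thm:3con}
An instance with standard lists on a simple $3$-connected graph with $m$ edges can be solved in time $\Oh(m\log^3m\,(\log\log m)^2)$.
\end{theorem}

\begin{lemma}\label{lem:reduce}
Instances on simple series-parallel graphs can be solved in linear time.
Given Theorem~\ref{thm:3con}, all instances with standard lists on simple graphs can be solved within its time bound.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be a part of the graph that meets the rest only in $a,b$.
Replace it by an edge $ab$ with the following list.
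Include $A_\tau$ if $\Sigma'$ plus an edge with list $\{B_\tau\}$ has a solution, and include $B_\tau$ if $\Sigma'$ plus an edge with list $\{A_\tau\}$ has one.
If $ab$ is a solid edge of the original graph, use only type 6, and require parallel arcs to agree and identify them.
Otherwise use only types 1--5.
Lemma~\ref{lem:replace}, applied to the side without the crowned gadget, shows that the new instance is equivalent.
We may drop $A_2$ when $A_1$ is present, because $A_1$ has type 2 as well.

The split components of Hopcroft and Tarjan~\cite{HT73}, computable in linear time, give a sequence of such replacements ending in a triangle or a simple $3$-connected graph.
Each $\Sigma'+ab$ is a triangle, a triple edge, or a simple $3$-connected graph, and their total size is linear.
A side without a crown always has an inner vertex, since no two original edges are parallel.
Triangles and triple edges are solved by brute force, and nothing else occurs for series-parallel graphs.

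Before solving a $3$-connected instance, we remove $B_1$ from its lists.
On an edge $ab$, this gadget is equivalent to $B_2$ if $N[a]=N[b]$ and all other edges at $a$ and $b$ offer uncrowned single arcs.
Otherwise it cannot be used, by Lemma~\ref{lem:replace}(c).
Sorting the neighborhoods decides this for all edges.

To recover a solution, select the stored solutions of the parts in the reverse order of the replacements.
Then start from the part that holds the original crown and insert the others by Lemma~\ref{lem:replace}(b).
\end{proof}

\begin{lemma}\label{lem:blocks}
Given Theorem~\ref{thm:3con}, a structure on a graph with some prescribed directions can be found, if one exists, within the time bound of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Assume that the graph is connected.
A block \emph{hangs at} its vertex $c$ if it has a structure with root in $N[c]$.
Lemma~\ref{lem:reduce} tests this, using lists of single arcs, with crowned copies of those whose head is an allowed root.

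If the graph has a structure whose root lies in a block $B^*$, then every other block hangs at its cut vertex $c$ towards $B^*$.
Otherwise $c$ is inside the root of that block, and a path from $c$ to the global root contradicts Lemma~\ref{lem:basic}(b).
Conversely, a block hanging at $c$ can be attached to any structure containing $c$.
If $c$ is its root, make its other top vertices siblings of $c$.
If $c$ is a probe in it, make them children of the last out-neighbor of $c$, or siblings of $c$ if there is none.

Root the tree of blocks arbitrarily.
Let $B$ be a deepest block that does not hang at its parent cut vertex, or the top block if all do.
If a structure exists, then $B^*$ is $B$ or lies below it, so every other block hangs at its cut vertex towards $B$.
Solve $B$ with all roots allowed and attach the other blocks.
Each block is solved at most twice.
\end{proof}

\section{Decomposition}\label{sec:decomp}

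Until the end of Section~\ref{sec:recog}, fix an instance $\Sigma$ as in Theorem~\ref{thm:3con}.
We may assume that it has a solution.
Indeed, we abort any run that cannot perform a step or exceeds the time bound, and we verify the output in linear time.
Fix one solution, unknown to the algorithm.

Deleting the inner vertices of all copies of $A_6$ from this solution leaves a subdivision $G$ of $\Sigma$ with a structure.
Exactly the dashed edges are subdivided.
We call the vertices of $\Sigma$ \emph{nodes}, and we identify subgraphs of $\Sigma$ with their subdivisions; all those we use are induced in $G$.
Adjacency refers to $G$, so adjacent nodes are joined by a solid edge.
An edge of $\Sigma$ at a node $z$ is an \emph{in-edge} or an \emph{out-edge} according to the direction of its arc at $z$.

A \emph{task} $(P,z,A)$ consists of a subgraph $P$ of $\Sigma$, a node $z$ of $P$ called the \emph{center}, and a set $A$ of nodes of $P$ adjacent to $z$, called \emph{anchors}.
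The edges from $z$ to $A$ are \emph{known}.
The first task is special: it has $P=\Sigma$ and $A=\emptyset$, and two guessed edges at $z$ are known.
A task is \emph{valid} if it has at least two known edges, all of them are in-edges, and every node of $P$ incident with an edge outside $P$ is in $A\cup\{z\}$.

\begin{lemma}\label{lem:start}
In linear time we can list $\Oh(1)$ first tasks, one of which is valid.
\end{lemma}

\begin{proof}
Among any three nodes there is one, $x$, not adjacent to the root of $G$ if that root is a subdivision vertex.
Among any three edges at $x$, two are in-edges, and we are done, or two are out-edges.
In the latter case, let $y'\prec y$ be their vertices adjacent to $x$.

If $y$ had degree two, then $G-N[y]$ would be connected, hence inside $y$, and $y$ would be the root.
So $y$ is a node.
Take a shortest path in $\Sigma-x$ from $y$ to the other end of the edge leading from $x$ to $y'$.
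It extends to an induced path of $G$ from $y$ to $y'$.
By Lemma~\ref{lem:basic}(b), its first edge is an in-edge at $y$, and so is $xy$.
We try all these choices.
\end{proof}

Consider a valid task, and let $S$ be the set of nodes of $P$ adjacent to $z$.
A \emph{bridge} is a component of $P-S-z$, taken in $\Sigma$, together with all its incident edges, or a dashed edge with both ends in $S$ (a \emph{trivial} bridge).
Adding $z$ and the solid edges from $z$ to the nodes of the bridge gives a \emph{piece}.
In $G$, a piece consists of $z$, a component of $P-N[z]$ called its \emph{body}, and the neighbors of the body.
Pieces are $2$-connected, since a cut vertex of a piece would be one of $\Sigma$.
A piece is \emph{lower} if its root is $z$, \emph{upper} if its root is in the body, and \emph{flat} if its root is adjacent to $z$.

Flat pieces do not fit into Lemma~\ref{lem:glue}.
We will merge them with an upper piece.

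\begin{lemma}\label{lem:pieces}
The following hold in a valid task.
\begin{enumerate}
\item Every non-empty family of pieces contains two edges at $z$, each of which is known or belongs to a piece outside the family.
\item At $z$, lower pieces have only in-edges and flat pieces have only out-edges.
The upper pieces can be ordered as $H_1,\ldots,H_k$ so that all edges of $H_{i+1}$ at $z$ are in-edges belonging to $H_i$.
\item If there is a flat piece, then $H_1$ exists and has two solid out-edges.
Every flat piece is linked to $H_1$ by a sequence of flat pieces in which consecutive ones share an edge.
\item Every upper piece has two in-edges at $z$, and if it is non-trivial, at least three edges at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $z$ and at most one other node separate the remaining nodes of the family from the other end of a known edge outside the family.
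This contradicts $3$-connectivity.
Part (b) follows from Lemma~\ref{lem:basic}(d) and (g).
For (c), apply (a) to a maximal linked family of flat pieces.
Applying (a) to $H_1$ together with all flat pieces gives two in-edges in $H_1$, and (b) gives them in the other upper pieces.
Finally, suppose that a non-trivial piece has only two edges at $z$.
If both are solid, their ends separate the body from $z$.
Otherwise, $z$ and at most one other node separate the body from the end of a third edge at $z$.
\end{proof}

We now \emph{test} whether a piece $H$ looks like a lower one.
A block $B$ of $H-z$, taken in $\Sigma$, is \emph{proper} if it is not a single edge.
Its \emph{boundary} $\partial B$ is the set of its nodes incident with an edge of $H$ outside $B$.
It separates $B$ from the rest of $\Sigma$, so $|\partial B|\geq3$ if $B$ is proper.
The piece \emph{passes} if every proper block $B$ has a node $x$ adjacent to all of $\partial B-x$.
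We then choose any such $x$ for each $B$ and create the task $(B,x,\partial B-x)$.
Replacing each $B$ by the star from $x$ to $\partial B-x$ turns $H$ into its \emph{core}.
The core is $2$-connected, and it is series-parallel because deleting $z$ leaves a tree.

\begin{lemma}\label{lem:lower}
Every lower piece passes, and the tasks created from it are valid.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(f), the root $\rho$ of a proper block $B$ is adjacent to all of $\partial B-\rho$.
It is a node because $|\partial B|\geq3$.
If we choose $x\neq\rho$, then neither is in $\partial B$, as $G$ is triangle-free.
By Lemma~\ref{lem:basic}(e), all nodes of $\partial B$ are in-neighbors of $x$.
\end{proof}

Upper pieces may pass too.
The key point is that this does no harm.
Let $H$ be a non-trivial upper piece, and let $w$ be the parent of $z$ in $H$.
Let $W$ consist of the vertices of $H$ that are inside $w$ or are in-neighbors of $w$.
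It contains all neighbors of $z$ in $H$.
A \emph{branch} is a component of $H[W]-z$ containing a neighbor of $z$.

\begin{lemma}\label{lem:branch}
The branches have the following properties.
\begin{enumerate}
\item Every edge of the subdivided graph $H-z$ that leaves a branch does so at an in-neighbor of $w$, and every branch has such a vertex.
\item A common neighbor $y\neq z$ of two vertices in different branches is an ancestor of $z$ and an out-neighbor of both.
\item Each in-neighbor of $z$ is the only neighbor of $z$ in its branch.
Hence there are at least three branches, and $w$ is a node.
\item Any two out-neighbors of $z$ are joined by a path in $H[W]-z$ with at most one vertex not inside $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices inside $w$ have all their neighbors in $W$, and $H-z$ is connected.
This gives (a).
In (b), $y\notin W$, so both vertices are in-neighbors of $w$.
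By Lemma~\ref{lem:basic}(e), they are in-neighbors of $y$, and so $y=w$ or $w\prec y$.

If the first claim of (c) fails, then $H[W]$ has an induced cycle through $z$ and an in-neighbor of $z$.
No vertex of $H$ is inside $z$, because the body is not.
By Lemma~\ref{lem:basic}(d), the root of the cycle is therefore an ancestor of $z$.
But $W$ contains none.
The second claim follows from (a) and Lemma~\ref{lem:pieces}(d).

For (d), let the out-neighbors be $y'\prec y$.
Follow a path from $y'$ to $y$ in $H-z$ up to its first vertex not inside $y$, and then go directly to $y$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that a non-trivial upper piece $H$ passes.
Then it has no solid out-edge at $z$, and $H-z$ has at most one proper block.
If there is one, its task is valid, and its center is an ancestor of $z$ and the root of the core.
\end{lemma}

\begin{proof}
Call a branch \emph{open} if it has a neighbor outside $W\cup\{w\}$.
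Such a neighbor lies in a component $Z$ of $H-N[w]$ that has no vertex inside $w$.
In the $2$-connected graph induced by $N[Z]\cup\{w\}$, the vertex $w$ is neither the root nor a probe, so $Z$ contains an ancestor of $w$.
Lemma~\ref{lem:basic}(g), applied at $w$, now shows that all open branches lie in one component $Y$ of $H-z-w$.
If at least two branches are open, let $B$ be the block of $H-z$ containing the edges from $w$ to $Y$; it is proper.
Otherwise let $B=\{w\}$.

Each component $D$ of $H-z-B$ has a unique neighbor $b(D)$ in $B$ and contains a neighbor of $z$.
If $b(D)\neq w$, then $D$ has no in-neighbor of $w$, so $D$ and $b(D)$ lie in one branch.
If $b(D)=w$, then $D$ contains exactly one branch, and it equals that branch when $B$ is proper.

Suppose that $B$ is proper, with center $x$.
Every open branch contains a node of $\partial B$, and every node of $\partial B-w$ lies in a branch.
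By Lemma~\ref{lem:branch}(a) and (b), $x$ is an ancestor of $z$, and the nodes of $\partial B-w$ are in-neighbors of both $x$ and $w$.
If $w\in\partial B$, then $x=w$, since nested vertices are not adjacent.
Thus the task is valid.

In either case, no boundary node of $B$ is inside $w$.
By Lemma~\ref{lem:branch}(d), all out-neighbors of $z$ lie in components $D$ with the same $b(D)$.
These components, together with the flat pieces, are separated from the rest of $\Sigma$ by $z$ and $b(D)$.
By $3$-connectivity, they contain no node, so there is no solid out-edge.
Any other component $D$ contains a single neighbor $t$ of $z$.
It is cut off by $b(D)$ and $t$ if $t$ is a node, and by $b(D)$ and $z$ otherwise.
So it contains no node other than $t$.
As $\Sigma$ is simple, $B$ is the only possible proper block.
If it is proper, all vertices of the core other than $x$ and $z$ lie in branches.
Then $x$ is the only ancestor of $z$ in the core, so it is the root.
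\end{proof}

If an upper piece $H$ fails the test, we move outwards.
Let $C$ be the component containing $z$ of the subgraph of $H$ induced by the vertices inside $w$.
Its neighborhood $N(C)$ in $H$ consists of in-neighbors of $w$ and meets every branch.
A \emph{cover} is a node $y\neq z$ of $H$ adjacent to all of $N(C)$.
The node $w$ is a cover, and every cover is an ancestor of $z$ by Lemma~\ref{lem:branch}(b).
So if we divide $H$ into pieces at a cover $y$, then $C$ is the body of a piece $H_0$ with root $y$.

\begin{algo}[processing a task $(P,z,A)$]
Call an edge at $z$ \emph{certified} if it is known or belongs to a finished piece.
While some piece is unfinished, do the following.
\begin{enumerate}[label=\arabic*.]
\item If an untested, unfinished piece contains a certified edge, test it.
If it passes, create its tasks and declare it finished.
\item Otherwise, take an unfinished piece $H$ that has failed and contains two certified edges.
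\begin{itemize}
\item Find a cover $y$ and the piece $H_0$.
\item Create the \emph{outward task} with center $y$.
Its graph is $H$ without the bridge of $H_0$, and its anchors are the nodes in $N(C)$.
Discard it if it has no pieces.
\item Find the edges at $z$ that lie on cycles of $H_0-y$.
Add to both $H$ and $H_0$ the other pieces at $z$ containing these edges, then those sharing an edge with an added piece, and so on.
\item Test the enlarged $H_0$ with $y$ in the role of $z$, and create its tasks.
Declare $H$ and the added pieces finished.
From now on they count as one piece.
\end{itemize}
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:valid}
On a valid task, every step can be performed, and all created tasks are valid.
At the end, every piece is lower or upper, and every edge belonging to two pieces is an in-edge at $z$.
\end{lemma}

\begin{proof}
We maintain that certified edges in unfinished pieces are in-edges.
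A tested piece is then not flat.
If it passes, Lemmas \ref{lem:pieces}, \ref{lem:lower}, and~\ref{lem:upper} show that its tasks are valid and the invariant is preserved.
If it fails, it is upper and non-trivial.

By Lemma~\ref{lem:pieces}(a), the unfinished pieces contain two certified edges.
If step 1 does not apply, both lie in failed pieces.
The first of these in the order of Lemma~\ref{lem:pieces}(b) contains both, so step 2 applies.
If the outward task has a piece, then it has two anchors by $3$-connectivity, and it is valid.

By Lemma~\ref{lem:branch}(c) and (d), the edges at $z$ on cycles of $H_0-y$ are exactly the out-edges if there are at least two, and there are none otherwise.
By Lemma~\ref{lem:pieces}(b) and (c), we therefore add exactly the flat pieces when $H=H_1$, and nothing otherwise.
This preserves the invariant.
The added vertices are inside $w$, so the roots of $H$ and $H_0$ do not change.

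The in-edges at $z$ remain single-edge blocks of $H_0-y$.
Hence the boundary of each proper block of $H_0-y$ contains all its nodes that have an edge of $\Sigma$ outside the block.
The proof of Lemma~\ref{lem:lower} now applies to $H_0$.
\end{proof}

Each new task has fewer edges than the task that created it, so the recursion terminates.

\section{Computing the decomposition}\label{sec:impl}

Let $\lambda=\log^2m\,(\log\log m)^2$.
We use three deterministic data structures.
Under edge insertions and deletions, one can test whether two vertices lie on a common cycle in amortized time $\Oh(\lambda)$ per operation~\cite[Theorem~1]{HNRS25}.
One can maintain a spanning forest in amortized time $\Oh(\log^2m)$ per update~\cite{HLT01}.
In this forest, one can find the size of a tree and the flagged vertex nearest to a given vertex in time $\Oh(\log m)$ per operation~\cite{AHLT05}.

\begin{lemma}\label{lem:time}
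Starting from a valid first task, all tasks can be processed in total time $\Oh(\lambda m\log m)$.
The total size of all cores, and the total number of edges at the center over all pieces, are $\Oh(m)$.
\end{lemma}

\begin{proof}
Each task or piece has its own \emph{store}, in which some nodes are \emph{marked}.
At the start of a task, these are the center and the anchors.
Any other node adjacent to two anchors is \emph{active}; activity is updated when a task is created.
The store holds:
\begin{itemize}
\item adjacency lists as search trees, the active nodes, and for each node the numbers of adjacent anchors and active nodes;
\item a priority queue of nodes, keyed by the number of marked nodes in the closed neighborhood;
\item the biconnectivity structure of the graph;
\item a spanning forest of the incidence graph between edges and unmarked nodes, in which the active nodes and the nodes adjacent to them are flagged.
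\end{itemize}
Inserting or deleting an edge costs $\Oh(\lambda)$.
Changing the status of a node costs $\Oh(\lambda)$ per incident edge in the store.
Whenever we divide a graph into bridges or blocks, a largest part keeps the store.
The edges of the other parts are \emph{listed} and moved to new stores.

\smallskip\noindent\emph{Bridges and blocks.}
After we mark the center and the adjacent nodes, the bridges are components of the incidence graph, so all but a largest one can be listed directly.

To test $H$, delete $z$ and do the following for $b=1,2,4,\ldots$
If fewer than $2b+1$ edges remain, compute the blocks from scratch.
Otherwise, take $2b+1$ edges and look for a block $B$ containing most of them, using the majority algorithm~\cite{BM91}.
Membership in the block of a given edge takes $\Oh(1)$ queries.
Then search from the other ends of the edges at $z$, never continuing from a node of $B$, and give up upon seeing more than $b$ edges.
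Every component of $H-z-B$ is reached, so a completed search lists all edges outside $B$, and $B$ is a largest block.
The search completes as soon as $b$ is at least the number of edges outside a largest block.

This costs $\Oh(\lambda)$ per listed edge and $\Oh(\lambda\log m)$ per edge at $z$.
After we mark the boundaries, the priority queues give the centers of the blocks or show that the test fails.
A failed test is undone.
In step 2, an edge is tested for lying on a cycle with one query.
Adding the flat pieces only moves edges at $z$ and edges already listed in this task.

\smallskip\noindent\emph{Finding a cover.}
By Lemma~\ref{lem:branch}, every active node of $H$ is an ancestor of $z$, and if there is one, then $w$ is active.
Suppose first that there is one.
Unmark $z$ and all other nodes, except the anchors adjacent to an active node, which belong to $N(C)$.
No node of $C$ is flagged.
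On any path from $z$, the first node outside $C$ is $w$ or lies in $N(C)$, so it is flagged.

Repeatedly find the flagged node nearest to $z$ in the spanning forest.
If it is active, it is $w$, and we stop.
Otherwise it lies in $N(C)$, and we mark it.
If no flagged node remains in the tree of $z$, then the marked set is exactly $N(C)$, and the priority queue gives a cover.

Now suppose that $H$ has no active node, so at most one anchor is adjacent to $w$.
Let $t_1,t_2,t_3$ be the other ends of two certified edges and of any third edge of $H$ at $z$.
They lie in different branches, except that one may be $w$.
Measure distances in $H-z$ with each dashed edge subdivided exactly twice, and let $\delta_i=d(t_i,w)$.
A path can leave a branch only by entering $w$ or from a node adjacent to $w$, and two such nodes are not adjacent.
Hence $d(t_i,t_j)=\delta_i+\delta_j$.

Thus $w$ is a \emph{median}: it lies on a shortest path between each two of $t_1,t_2,t_3$.
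Every median $y$ satisfies $d(t_i,y)=\delta_i$ and is outside at least two of the branches.
If $y\neq w$, the shortest paths to $y$ leave these branches in their last step, from nodes of $N(C)$.
Then $y$ is an ancestor of $z$ by Lemma~\ref{lem:branch}(b), so the same holds for the third branch.
Consequently, if shortest paths from $t_1,t_2$ to a median $y$ end with solid edges $p_1y,p_2y$, then $p_1,p_2$ are nodes of $N(C)$ in different branches.
If they do not, then $y=w$.
In the former case, we activate the common neighbors of $p_1,p_2$ other than $z$, by scanning one of the two that is not an anchor, and proceed as above.
These nodes will be active in the outward task anyway.

To find a median, for $b=1,2,4,\ldots$ compute around each $t_i$ the largest ball that breadth-first search completes within $b$ edge scans.
If $t_i$ itself cannot be scanned, represent its ball of radius one by adjacency tests; if this happens twice, skip this $b$.
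When the three balls have a common vertex, they determine all distances $d(t_i,t_j)$, so we can recognize the medians in their intersection.
The search succeeds once $b$ suffices to scan all vertices at distance less than $\delta_i$ from $t_i$, apart from the one possible anchor adjacent to $w$.
So it costs $\Oh(\log m)$ per edge of $H_0$ and per edge incident with a non-anchor node of $N(C)$.

\smallskip\noindent\emph{Total cost.}
The tasks containing a given edge form a chain.
The proper block of $H_0-y$ that contains $z$, if there is one, is the \emph{exceptional block} of the task $(P,z,A)$.
It contains all out-edges at $z$ and all flat pieces.
Every other task created from $P$ lies in $H-z$ for a single original piece $H$.
In particular, an edge is incident with the center in at most two tasks.
Five claims complete the proof.

\smallskip\noindent
(1) \emph{If a task $P'$ is the exceptional block $B$ of $P$ or descends from it, then the exceptional block $B'$ of $P'$ lies in one block of $H-z$, for one original piece $H$ of $P$.}

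The node $z$ is a source of $B$ with edges outside $B$.
So if it belongs to $P'$, it is an anchor, and hence $z\notin B'$.
The nodes of $B'$ adjacent to $z$ are out-neighbors of $z$, so they are pairwise nested.
They also lie in $\partial B'$, where any two nodes are adjacent or have a common out-neighbor, and so are not nested.
Thus there is at most one of them.
As $B'$ is $2$-connected, the claim follows.

\smallskip\noindent
(2) \emph{An edge $e$ pays $\Oh(1)$ times for changes in the status of each of its ends $v$.}

An active node stays active until it becomes an anchor or a center.
An anchor stays a marked anchor, unless it is a child of $w$ in step 2.
Then it is the center of the next task containing $e$, if there is one.
Suppose that a non-anchor $v$ is marked in a task.
It is adjacent to $z$ or $y$, or lies on the boundary of a block of $H-z$ or $H_0-y$.
In step 2, the boundaries of the blocks of $H-z$ lie in $H_0$, because $H_0-z$ connects all neighbors of $z$.
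So in the next task containing $e$, the node $v$ is the center or an anchor, with two exceptions.
First, $v$ may be a neighbor of $y$ in the outward task, and then we count its marking in that task.
Second, $v$ may be a non-boundary node of the exceptional block.
This happens at most once: if $v$ is also a non-boundary node of a later exceptional block, then by (1) it was not marked in the earlier task.

\smallskip\noindent
(3) \emph{The pieces have $\Oh(m)$ edges at their centers in total, and the cores have total size $\Oh(m)$.}

A dashed edge at $z$ lies in one piece.
Charge a solid edge $zq$ of a piece to an edge at $q$ in its bridge.
If $q$ is not an anchor, it is marked in this task, and (2) applies.
If it is an anchor, we can choose an edge that becomes a single-edge block or is incident with the next center.
Each edge is charged $\Oh(1)$ times.
A core consists of edges at centers and single-edge blocks.

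\smallskip\noindent
(4) \emph{Each edge $e$ is listed $\Oh(\log m)$ times.}

It is listed $\Oh(1)$ times in one task $P$, each time in a part with at most half of the edges of $P$.
Suppose that $e$ is not in the exceptional block of $P$.
Then the next task containing $e$ lies in that part, or is an outward task whose children containing $e$ do.
Here we count the listing of the bridges of an outward task in that task.
If $e$ is in the exceptional block, consider the next task $P'$ in which it is listed.
Either the previous case applies to $P'$, or $e$ is in the exceptional block of $P'$, which by (1) lies in the part listed in $P$.
So the size of the task containing $e$ halves after every $\Oh(1)$ listings.

\smallskip\noindent
(5) \emph{The searches for medians take total time $\Oh(m\log m)$.}

Call a task \emph{guided} if two of its anchors are adjacent to all ancestors of its center in its graph.
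In a guided task $w$ is active, so no search is needed.
Tasks created from a lower piece or from $H_0$ are guided by (S3), because their anchors are in-neighbors of both the root and the center.
Any other task created from a guided task has an ancestor of $z$ as its center.
If this center has ancestors, the same two anchors work.
Thus, after a search, the edges of $H_0$ occur only in guided tasks.
The non-anchor nodes of $N(C)$ become anchors, so (2) pays for their edges.
\end{proof}

\section{Recognition}\label{sec:recog}

It remains to decide which pieces are lower and how the upper ones are ordered.
We first isolate the problem that arises at one center.

An \emph{item} has a set $N$ with $|N|\geq2$, a partition of $N$ into \emph{classes}, possibly a distinguished class $K$, and some allowed \emph{roles} among lower, middle, and final.
The middle role requires $K$ to exist.
Two items \emph{conflict} if their sets intersect and neither set lies in a class of the other item.
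An \emph{arrangement} assigns allowed roles so that exactly one item is final and no two lower items conflict.
Moreover, the middle and final items, called \emph{upper}, must form a sequence that ends with the final one and in which each set lies in the class $K$ of the preceding item.

\begin{lemma}\label{lem:arrange}
An arrangement can be found, if one exists, in time $\Oh(s\log s)$, where $s$ is the total size of the sets.
\end{lemma}

\begin{proof}
Sort the items by increasing $|N|$.
Break ties by putting first the items with several classes, then those that cannot be middle, and then those that can be final.
We may assume that the upper sequence is decreasing.
Indeed, among upper items with equal sets, all but the last are middle items with one class, so they can be reordered accordingly.
An item conflicts with an earlier one exactly when it \emph{splits} it: their sets intersect, and the earlier set lies in no class of the later item.
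Partition refinement tests a family for conflicts in linear time.

We first find at most four elements, one of which lies in all upper sets of some arrangement.
If all items can be lower simultaneously, any item that can be final gives an arrangement.
Otherwise, find by binary search the first item $j$ such that the items up to $j$ cannot all be lower.
Either $j$ cannot be lower or it splits an earlier item.
So we know at most two items, one of which is upper; guess it and call it $c$.

Let $c'$ be the first item that either equals $c$, or has its set in $N_c$ and is split by an item later than $c$.
Such a later item also splits $c$, so it is lower.
Hence $c'$ is upper.
An upper item before $c'$ is allowed to be lower and has no conflicts, by the choices of $j$ and $c'$.
So we may assume that no middle item precedes $c'$.
The final item is then $c'$, or can be replaced by any item $f$ before $c'$ that can be final and satisfies $N_f\subseteq K_{c'}$.
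We try one element of $N_{c'}$ and one element of one such $N_f$.

Fix an element $p$ required to lie in all upper sets.
The items not containing $p$ must be lower, which we check.
Their maximal sets are then pairwise disjoint or equal.
An item containing $p$ conflicts with one of these items exactly when it meets one of the maximal sets without containing it in a class.
We detect this by counting and forbid such items to be lower.

The \emph{capacity} of an item containing $p$ is its class containing $p$; for a middle item this must be $K$.
Process these items in decreasing order.
A state records the capacity of the last lower item, and either the capacity of the last middle item or the fact that the final item has been placed.
Initially both capacities are unrestricted.
An item can take a role if its set lies in the corresponding capacity.

There are three kinds of states: the final item has been placed, or it has not and the last item is lower, or the last item is middle.
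Within each kind only one capacity varies, and we keep only its inclusion-maximal values.
There are at most two of them, since the capacities of the processed items form two chains whenever any state survives.
Each inclusion test involves the current or the previous item and is charged to its size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3con}]
We try the first tasks of Lemma~\ref{lem:start}; consider a valid one.
By Lemma~\ref{lem:valid}, once gadgets are chosen, the pieces of each task are members of a star decomposition at its center.
For the first task, they decompose $\Sigma$.
For an outward task, together with $H_0$ they decompose $H$.
For the task of a block $B$ of $H-z$, they decompose $H$ together with one more member, obtained from $H$ by replacing $B$ with its star.
The body of that member is the component containing $z$.
It has the required property because each component of $H-z-B$ has one neighbor in $B$ and contains a neighbor of $z$.
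The same holds if other blocks are replaced with their stars too, and for the blocks of $H_0-y$.

An edge lying in several members is \emph{shared}.
Within each member, we give it a single arc towards the center as its only gadget.
Its own list is handled when the members are combined.

\smallskip\noindent\emph{Classes.}
The item of a member with center $z$ has the edges at $z$ as its set.
Two shared edges $zq,zq'$ are in one class if $q,q'$ have the same neighbors in the member and all their edges in it offer uncrowned single arcs.
They are also in one class if the member is a trivial piece offering $A_1$.
All other classes are singletons.
As the lists are standard, conflicts of items agree with conflicts of lower members.

Let $K$ be a class of size at least two, if there is one, whose ends have the largest degree in the member.
In an upper structure, the ends in any class of size at least two are adjacent only to $z$ and to ancestors of $z$, by Lemma~\ref{lem:basic}(e).
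Shared vertices adjacent to the root are adjacent to all these ancestors.
So if the root of an uncrowned upper member is adjacent to at least two shared vertices, their edges form exactly $K$.

Two shared vertices have equal neighborhoods in a piece exactly when they do so in the relevant core and in all pieces of the tasks created from it.
Thus all classes and degrees can be computed bottom-up by sorting, in time $\Oh(m\log m)$ by Lemma~\ref{lem:time}.

\smallskip\noindent\emph{Modes.}
We consider four \emph{modes} of choosing gadgets and a structure on a piece with center $z$:
\begin{itemize}
\item $\mathsf L$: there is no crown, and the root is $z$;
\item $\mathsf L^\star$: there is one crown, at the root $z$;
\item $\mathsf M$: there is no crown, and the root is in the body and adjacent to the ends of all edges in $K$ other than $z$;
\item $\mathsf U^\star$: there is one crown, at the root, which is in the body.
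\end{itemize}
We compute bottom-up a set of modes for each piece.
Every reported mode will be realizable, and the mode given by the fixed solution will be reported.

By Lemma~\ref{lem:glue}, the members at a center $x$ can be combined in two ways.
\begin{enumerate}[label=(\Roman*)]
\item The root is $x$ and is crowned.
All members are lower and no two conflict.
Every shared edge uses a single arc towards $x$, since a copy of $A_6$ would be a further lower member in conflict with the others.
Exactly one member or shared edge supplies the crown.
This is checked directly.
\item We look for an arrangement by Lemma~\ref{lem:arrange}.
Every shared edge must offer an uncrowned gadget directed towards $x$.
If this gadget is $A_6$, it is a further member, which must be lower and has two singleton classes.
A piece may be lower if it has mode $\mathsf L$, and middle if it has mode $\mathsf M$.
The items that may be final are specified in each use.
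\end{enumerate}

\smallskip\noindent\emph{Modes $\mathsf L$ and $\mathsf L^\star$.}
A piece that failed the test gets neither.
Let $H$ be a piece that passed, or one of the graphs $H_0$.
We report the mode if the core has it, and for each proper block, (II) succeeds at its center with the core as the final item.
The modes of a core are found by Lemma~\ref{lem:reduce}; a root without a crown is enforced by adding crowned copies of gadgets in place of the original crowned ones.

A reported mode is realized by restoring the blocks one at a time with Lemma~\ref{lem:glue}.
Restoring one block does not affect whether the center of another has unshared edges in the final member, so the arrangements remain valid.
Conversely, if the fixed solution gives $H$ one of these modes, then at each block the member containing the root is the last upper member.
Lemma~\ref{lem:glue} then gives the required arrangement.

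\smallskip\noindent\emph{Modes $\mathsf M$ and $\mathsf U^\star$.}
If $H$ passed and has no proper block, it equals its core, and we use Lemma~\ref{lem:reduce}.
If it passed and has several, we report neither mode, which is safe by Lemma~\ref{lem:upper}.
Otherwise, we use the star decomposition of $H$ at the center $x$ of its only proper block, or at the cover $x=y$ if $H$ failed.
We require the additional member, the core or $H_0$, to be lower at $x$.
The fixed solution satisfies this, by Lemma~\ref{lem:upper} and the definition of a cover.

We report $\mathsf U^\star$ if (I) succeeds, or if (II) succeeds with the pieces of mode $\mathsf U^\star$ allowed to be final.
For $\mathsf M$, let $Q$ be the set of ends, other than $z$, of the class $K$ of $H$.
The paths of these vertices must run from the root through $x$ to $z$, so we require $x$ to be adjacent to all of $Q$.
We then run (II) with one artificial item as the final one, whose set consists of the edges from $x$ to $Q$.
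An arrangement now says precisely that the members combine and the resulting root is adjacent to all of $Q$.
In both cases, Lemma~\ref{lem:glue} shows that a reported mode is realizable and that the mode of the fixed solution is reported.

\smallskip
For the first task, we use (I) and (II) just as for $\mathsf U^\star$.
Going down from this task, Lemma~\ref{lem:glue} shows that the fixed solution gives every piece one of the four modes, so the computation succeeds.
We then select the modes top-down and assemble the structures bottom-up.
By Lemmas \ref{lem:time} and~\ref{lem:arrange}, all work in this section takes time $\Oh(m\log m)$.
The decomposition dominates the running time.
\end{proof}

\section{Strict frame representation}\label{sec:frames}

The construction of frames in~\cite{RW} takes time linear in the size of the relations of a Burling set.
This can be quadratic in $n$ for a sparse graph.
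We keep its vertical coordinates and give explicit horizontal ones.

\begin{lemma}\label{lem:frames}
A structure can be turned into a strict frame representation with the same directions of edges in time $\Oh(n+m)$.
\end{lemma}

\begin{proof}
Order each group of siblings so that $y$ precedes $x$ whenever $x\to y$.
Let $\pi(x)\in\{1,\ldots,n\}$ be the postorder number of $x$, and let $\mu(x)$ be the smallest number in its subtree.
The out-neighbors of $x$ have numbers less than $\mu(x)$, and its ancestors have numbers greater than $\pi(x)$.

Let $p(x)$ be the last out-neighbor of $x$, or the parent of $x$ if it has no out-neighbor.
It is undefined for roots.
The union of $\prec$ and $\to$ is acyclic~\cite[Lemma~5.3]{PT23}, so $p$ is the parent function of a forest $T$.
Let $R(x)$ be the set of out-neighbors and ancestors of $x$ in the structure.
It consists of $p(x)$ and its ancestors in the structure.
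By induction, its elements lie above $x$ in $T$.

Let $b_x,t_x$ be the entry and exit times of $x$ in a depth-first search of $T$, and let $d(x)\in\{1,\ldots,n\}$ be its depth.
Put $\kappa(x)=0$ for a root, $\kappa(x)=\pi(p(x))-1$ if $x$ has an out-neighbor, and $\kappa(x)=\mu(p(x))-1$ otherwise.
Define
\[\ell_x=(n+1)\kappa(x)+d(x),\qquad r_x=(n+1)\pi(x).\]
We have $\kappa(x)<\mu(x)$ and $\kappa(x)\geq\mu(p(x))-1\geq\kappa(p(x))$.
So $\ell_x<r_x$, and $\ell$ increases down $T$.

Vertices incomparable in $T$ have vertically disjoint frames.
If $y$ is above $x$ in $T$, their horizontal coordinates are distinct, and $\ell_x<r_y$ holds exactly when $\kappa(x)<\pi(y)$.
By induction down $T$, this is equivalent to $y\in R(x)$.
Indeed, it implies $y\in\{p(x)\}\cup R(p(x))$, it fails for the out-neighbors of $p(x)$, and it holds for $p(x)$ and its ancestors.

For $y\in R(x)$, we have $r_y<r_x$ if $x\to y$, and $r_y>r_x$ otherwise.
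Thus exactly the required frames intersect, in the required way.
A forbidden triple would give two adjacent vertices in one set $R(v)$, but the vertices of $R(v)$ are pairwise nested.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems \ref{thm:PT} and~\ref{thm:3con} and Lemmas \ref{lem:blocks} and~\ref{lem:frames}.

\section{Concluding Remarks}\label{sec:concl}

Apart from the decomposition in Section~\ref{sec:impl}, our algorithm runs in time $\Oh(n+m\log n)$.
The decomposition uses dynamic data structures because each center is chosen only after the blocks left by the previous one are known.
We do not know how to replace them by a graph search.

\begin{problem}
Can Burling graphs be recognized in time $\Oh(n+m)$?
\end{problem}

The incidence graph of any family of downward paths in a rooted tree is a Burling graph: make each path a sibling of its first vertex.
So the methods developed for the consecutive ones property~\cite{BL76} and for graph realization~\cite{BW88} may be relevant to this problem.

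\end{document}
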